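\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SE}{\mathrm{se}}
\newcommand{\NE}{\mathrm{ne}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\gauss}[2]{\genfrac[]{0pt}{}{#1}{#2}_{p,q}}

\begin{document}

\title{A Short Proof of the Equidistribution of Mixed Statistics\\
on $01$-Fillings of Moon Polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Wang, Yan and Zhao defined four mixed statistics on $01$-fillings
of a moon polyomino. Each counts the northeast chains attached to a chosen
set of rows or columns and the southeast chains attached to the remaining
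ones. For fillings with prescribed row and column sums and at most one $1$
per row, or at most one $1$ per column, they proved that the joint
distribution of such a statistic and its complement is symmetric and does
not depend on the chosen set. We give a short self-contained proof.
Deleting the top row yields a recurrence for the generating function of
southeast and northeast chains, and exchanging the two variables yields a
second one. The theorem follows by using one recurrence at the chosen rows
and the other at the remaining rows.
\end{abstract}

\section{Introduction}

Two arcs $(a,b)$ and $(c,d)$ of a matching cross if $a<c<b<d$, and they
nest if $a<c<d<b$. The equidistribution of crossings and nestings over
matchings goes back to de Sainte-Catherine \cite{SC}. Kasraoui and Zeng
\cite{KZ} showed that their joint distribution over set partitions is
symmetric. Following the work of Krattenthaler \cite{Kr} and Rubey
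\cite{Ru} on longest chains, Kasraoui \cite{Ka} generalized this symmetry
to the numbers $\SE(M)$ and $\NE(M)$ of southeast and northeast chains of
length $2$ in $01$-fillings $M$ of a moon polyomino.

Chen, Wang, Yan and Zhao \cite{CWYZ} found that the two kinds of chains
may be exchanged in an arbitrary set $A$ of rows or columns. For each of
their four mixed statistics $\lambda$, they proved that
\[
\sum_M p^{\lambda(A;M)}q^{\lambda(\bar A;M)}=\sum_M p^{\SE(M)}q^{\NE(M)} .
\]
A special case for permutations had been treated by Chebikin \cite{Ch}.
Later related work concerns charged moon polyominoes \cite{WY} and layer
polyominoes \cite{PYY}.

The proofs in \cite{CWYZ}, which are the only ones known to us, reduce the
identity to the case $A=\{1\}$, and most of the effort goes into that case.
For rows it is settled by a bijection on Kasraoui's sequences of
compositions \cite[Lemma 4.6]{CWYZ}. For columns a separate argument is
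needed, either an induction with Gaussian multinomial coefficients or a
product of involutions on overlapping rectangles \cite[Lemma 4.8]{CWYZ}.

The objective of this paper is to show that none of these constructions is
necessary. We expand $\sum_M p^{\SE(M)}q^{\NE(M)}$ according to the top row
of $M$ and exchange $p$ and $q$. Every generating function in the expansion
is symmetric, so the only effect is to exchange the two kinds of chains
that meet the top row. This step works however many $1$'s the top row
contains. Hence the theorem for columns is just the transpose of the
theorem for rows.

These two observations are our contribution. They rest on two short lemmas,
both proved in full below. Lemma~\ref{lem-sym} is Kasraoui's symmetry, and
we prove it by his encoding \cite{Ka}, written with binary words in place
of colorings and compositions. Lemma~\ref{lem-top} is a form, valid for
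arbitrary row sums, of a count made in Case~3 of the proof of
\cite[Proposition 4.7]{CWYZ}. The idea of treating one row at a time also
comes from \cite{CWYZ}.

We state the theorems in Section 2 and illustrate the method on two special
shapes in Section 3. The whole proof is in Section 4, which uses only the
definitions of Section 2. In Section 5 we derive from the same two lemmas a
bijection, the product formula, and the invariance under permutations of
rows and columns.

\section{Notation and the Main Results}

Write $[n]=\{1,\dots,n\}$. Let $\M\subseteq[n]\times[m]$ be a set of cells,
with rows $R_1,\dots,R_n$ numbered downwards and columns $C_1,\dots,C_m$
numbered rightwards. Put
\[
I_i=\{j:(i,j)\in\M\},\qquad K_j=\{i:(i,j)\in\M\}.
\]
We call $\M$ a \emph{moon polyomino} if all the sets $I_i$ and $K_j$ are
nonempty intervals and any two of the $I_i$ are comparable under inclusion.
The last condition is equivalent to the same condition on the $K_j$.

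A \emph{filling} of $\M$ puts $0$ or $1$ in each cell. Let
$\e=(\ve_1,\dots,\ve_n)$ and $\s=(s_1,\dots,s_m)$ be vectors of nonnegative
integers with the same sum, and let $\F(\M,\e,\s)$ be the set of fillings
with row sums $\e$ and column sums $\s$. The pair $(\e,\s)$ is
\emph{admissible} if $\e\in\{0,1\}^n$ or $\s\in\{0,1\}^m$.

Two $1$-cells $(i,j)$ and $(k,l)$ with $i<k$ and $j\neq l$ form a
\emph{chain} if $(i,l)$ and $(k,j)$ belong to $\M$. Since rows and columns
are intervals, this means that the rectangle they span lies in $\M$. The
chain is \emph{northeast} (NE) if $l<j$ and \emph{southeast} (SE) if $l>j$.
Let $\NE(M)$ and $\SE(M)$ count these chains in a filling $M$, and set
\[
D(p,q)=\sum_{M\in\F(\M,\e,\s)}p^{\SE(M)}q^{\NE(M)} .
\]

Let $\NE_i(M)$ and $\SE_i(M)$ count the NE and SE chains whose upper cell
is in $R_i$. For $S\subseteq[n]$ with complement $\bar S$, the
\emph{top-mixed statistic} is
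\[
\alpha(S;M)=\sum_{i\in S}\NE_i(M)+\sum_{i\in\bar S}\SE_i(M).
\]
The \emph{bottom-mixed statistic} $\beta(S;M)$ is defined likewise, using
the lower cell of each chain. For $T\subseteq[m]$ with complement $\bar T$,
the \emph{left-mixed statistic} $\gamma(T;M)$ counts the NE chains whose
left cell has its column index in $T$ and the SE chains whose left cell has
its column index in $\bar T$. Using the right cell instead gives the
\emph{right-mixed statistic} $\delta(T;M)$.

\begin{exa}\label{ex}
In the filling
\[
M=\quad
\begin{matrix}
0&0&0&\mathbf{1}& \\
\mathbf{1}&0&0&0&0\\
0&0&0&0&\mathbf{1}\\
 &0&\mathbf{1}&0& \\
 &\mathbf{1}&0& &
\end{matrix}
\]
the NE chains are $\{(1,4),(2,1)\}$, $\{(1,4),(4,3)\}$ and
$\{(4,3),(5,2)\}$, and the only SE chain is $\{(2,1),(3,5)\}$. For
$S=\{2\}$ and $T=\{2,3\}$ we get $\alpha(S;M)=0$, $\beta(S;M)=2$,
$\gamma(T;M)=3$ and $\delta(T;M)=2$.
\end{exa}

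The following are Theorems 2.1 and 2.3 of \cite{CWYZ}, stated for both
classes of fillings considered there. In each, $\M$ is a moon polyomino,
$(\e,\s)$ is admissible, and $M$ ranges over $\F(\M,\e,\s)$.

\begin{thm}\label{thm-row}
For every $S\subseteq[n]$,
\[
\sum_M p^{\alpha(S;M)}q^{\alpha(\bar S;M)}
=\sum_M p^{\beta(S;M)}q^{\beta(\bar S;M)}=D(p,q)=D(q,p).
\]
\end{thm}

\begin{thm}\label{thm-col}
For every $T\subseteq[m]$,
\[
\sum_M p^{\gamma(T;M)}q^{\gamma(\bar T;M)}
=\sum_M p^{\delta(T;M)}q^{\delta(\bar T;M)}=D(p,q)=D(q,p).
\]
\end{thm}

\section{Mixed Statistics in Two Special Shapes}

Put $[h]!=\prod_{i=1}^h\frac{p^i-q^i}{p-q}$. Let
$\gauss{h}{k}=\frac{[h]!}{[k]!\,[h-k]!}$ for $0\le k\le h$, and let it be
$0$ otherwise.

First take an $n\times2$ rectangle with all row sums $1$ and $\s=(k,n-k)$.
Its fillings are words on two letters, and $D(p,q)=\gauss nk$. The $1$ in
the top row lies in exactly $n-k$ chains, all SE, if it is on the left, and
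in exactly $k$ chains, all NE, if it is on the right. This gives the first
of the two Pascal recurrences
\begin{align*}
\gauss nk&=p^{n-k}\gauss{n-1}{k-1}+q^{k}\gauss{n-1}{k},\\
\gauss nk&=q^{n-k}\gauss{n-1}{k-1}+p^{k}\gauss{n-1}{k},
\end{align*}
and the second follows by symmetry in $p$ and $q$. To compute the
distribution of $(\alpha(S;M),\alpha(\bar S;M))$ row by row, one uses the
first recurrence at rows outside $S$ and the second at rows in $S$. The
result is therefore independent of $S$.

Next take the Ferrers diagram with $I_1=I_2=[3]$ and $I_3=[2]$, and let all
row and column sums be $1$. Recording the column of the $1$ in each row, we
find the four fillings $132$, $231$, $312$ and $321$. Grouped by the top
row, the generating functions of $(\alpha(S;M),\alpha(\bar S;M))$ for
$S=\emptyset$ and $S=\{1\}$ are
\[
p^2\cdot1+pq\cdot1+q\cdot(p+q)
\qquad\text{and}\qquad
q^2\cdot1+pq\cdot1+p\cdot(p+q).
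\]
They differ term by term. But the factors $1$, $1$ and $p+q$ are symmetric,
so the second is the first with $p$ and $q$ exchanged. Since the first is
symmetric, they are equal. The general proof follows this pattern.

\section{Proof of the Main Results}

We use two symmetries of the plane, the transposition $(i,j)\mapsto(j,i)$
and the half-turn $(i,j)\mapsto(n+1-i,\,m+1-j)$. Each takes moon
polyominoes to moon polyominoes, admissible pairs to admissible pairs, NE
chains to NE chains, and SE chains to SE chains. In particular, neither
changes $D(p,q)$.

\subsection{Kasraoui's symmetry}

\begin{lem}[Kasraoui]\label{lem-sym}
If $(\e,\s)$ is admissible, then there is an involution $\iota$ on
$\F(\M,\e,\s)$ that exchanges $\SE$ and $\NE$. Hence $D(p,q)=D(q,p)$.
\end{lem}

\begin{proof}
After transposing if necessary, we may assume $\e\in\{0,1\}^n$. In any set
of consecutive columns, a row that meets the shorter of the two outer
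columns meets the other one, and hence meets them all. So by repeatedly
removing the shorter outer column, with ties broken in any fixed way, we
obtain a total order $\prec$ on $[m]$ with the following property: for each
$j$, the indices $l\succ j$ satisfy $K_j\subseteq K_l$ and all lie on the
same side of $j$.

Fill the columns in this order. When $C_j$ is reached, call $R_i$
\emph{free} if $i\in K_j$, $\ve_i=1$, and $R_i$ has no $1$ yet. All earlier
$1$'s lie in rows meeting $C_j$, so the number of free rows is
\begin{equation}\label{eq-h}
h_j=\sum_{i\in K_j}\ve_i-\sum_{l\prec j}s_l ,
\end{equation}
whatever the earlier choices were. The entries of $C_j$ in the free rows,
read downwards, form a binary word $w_j$ of length $h_j$ with $s_j$ ones.
Any such words may be chosen, and the row sums come out right because
$\sum\ve_i=\sum s_j$. Thus $M\mapsto(w_1,\dots,w_m)$ is a bijection from
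$\F(\M,\e,\s)$ onto the set of all such sequences of words. Both sets are
empty if some $h_j<s_j$.

Assign each chain to the earlier of its two columns. Two $1$-cells $(i,j)$
and $(k,l)$ with $j\prec l$ form a chain if and only if $k\in K_j$, since
$i\in K_j\subseteq K_l$ holds automatically. The rows that meet $C_j$ and
have their $1$ in a later column are exactly those giving the $0$'s of
$w_j$. So the chains assigned to $C_j$ correspond to the pairs consisting
of a $1$ and a $0$ of $w_j$. As the later columns all lie on one side of
$C_j$, the pairs with the $1$ first give chains of one kind, and the pairs
with the $0$ first give chains of the other kind. Reversing every word
$w_j$ therefore exchanges $\SE$ and $\NE$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-row}}

We record the top row of a filling as a vector $x\in\{0,1\}^m$, with
$x_j=0$ for $j\notin I_1$.

\begin{lem}\label{lem-top}
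Fix $\M$, $\e$ and $\s$. For $M\in\F(\M,\e,\s)$, the numbers $\NE_1(M)$ and
$\SE_1(M)$ depend only on the top row $x$ of $M$.
\end{lem}

\begin{proof}
Let $(1,c)$ be a $1$-cell and put $J=\{j\in I_1:j<c\}$. A $1$-cell $(i,j)$
with $i>1$ forms an NE chain with $(1,c)$ if and only if $j\in J$ and
$c\in I_i$. If $I_i$ meets $J$ but misses $c$, then $I_i\subseteq I_1$ by
comparability, and so $I_i\subseteq J$ because $I_i$ is an interval.
Conversely, if $I_i\subseteq J$, then $I_i$ misses $c$. Hence the number of
NE chains containing $(1,c)$ is
\[
\sum_{j\in J}(s_j-x_j)-\sum_{i:\,I_i\subseteq J}\ve_i .
\]
The same argument with $J=\{j\in I_1:j>c\}$ counts the SE chains containing
$(1,c)$. Summing over the $c$ with $x_c=1$ proves the lemma.
\end{proof}

In Example~\ref{ex} we have $c=4$ and $J=\{1,2,3\}$, and only $I_5$ is
contained in $J$. So $\NE_1(M)=3-1=2$.

\begin{proof}[Proof of Theorem \ref{thm-row}]
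The symmetry of $D$ is Lemma~\ref{lem-sym}. The half-turn changes
bottom-mixed statistics into top-mixed ones, so it remains to treat
$\alpha$. We use induction on $n$, for all $\M$, all admissible $(\e,\s)$
and all $S$ at once. For $n=1$ there are no chains and the claim is clear.

Let $n>1$, and let $x$ range over the top rows that occur in
$\F(\M,\e,\s)$. Deleting $R_1$ identifies the fillings having top row $x$
with the elements of
\[
\F_x=\F\bigl(\M\setminus R_1,\ (\ve_2,\dots,\ve_n),\ \s-x\bigr),
\]
where columns with no remaining cell are discarded. The new shape is a moon
polyomino and the new pair is admissible. The chains of the new filling are
the chains of the old one that avoid $R_1$. Let $D_x(p,q)$ be the
generating function of $(\SE,\NE)$ over $\F_x$. By Lemma~\ref{lem-top},
$(\SE_1,\NE_1)$ takes a single value $(a_x,b_x)$ on the fillings with top
row $x$. Thus
\begin{equation}\label{eq-one}
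D(p,q)=\sum_x p^{a_x}q^{b_x}D_x(p,q).
\end{equation}
Now exchange $p$ and $q$. By Lemma~\ref{lem-sym}, this changes neither $D$
nor any $D_x$. Hence also
\begin{equation}\label{eq-two}
D(p,q)=\sum_x p^{b_x}q^{a_x}D_x(p,q).
\end{equation}

Consider the pair $(\alpha(S;M),\alpha(\bar S;M))$ on the fillings with top
row $x$. The chains that avoid $R_1$ contribute the top-mixed pair on
$\F_x$ for the set $\{i-1:i\in S,\ i>1\}$. By induction, its generating
function is $D_x(p,q)$. The chains that meet $R_1$ contribute $(a_x,b_x)$
if $1\notin S$, and $(b_x,a_x)$ if $1\in S$. Therefore
$\sum_M p^{\alpha(S;M)}q^{\alpha(\bar S;M)}$ is the right side of
\eqref{eq-one} if $1\notin S$, and of \eqref{eq-two} if $1\in S$. In both
cases it equals $D(p,q)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-col}}

The transposition $M\mapsto M^{\mathsf t}$ takes the left cell of a chain
to the upper cell of its image, and the right cell to the lower cell. So
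$\gamma(T;M)=\alpha(T;M^{\mathsf t})$ and
$\delta(T;M)=\beta(T;M^{\mathsf t})$ for every $T\subseteq[m]$. Since
$(\s,\e)$ is admissible, Theorem~\ref{thm-row} applies to
$\F(\M^{\mathsf t},\s,\e)$ and gives the result. \qed

\begin{rem}
The four directions can also be combined. Dismantle $\M$ by any fixed
sequence of steps, each deleting the top row, bottom row, leftmost column
or rightmost column of what remains. For a set $A$ of steps, let
$\lambda(A;M)$ count the NE chains that first lose a cell at a step in $A$
and the SE chains that first lose a cell at a step outside $A$. By the two
symmetries, Lemma~\ref{lem-top} holds for each of the four sides, and so do
\eqref{eq-one} and \eqref{eq-two}. The same induction, now on the number of
steps, shows that $(\lambda(A;M),\lambda(\bar A;M))$ has generating
function $D(p,q)$.
\end{rem}

\section{A Bijection and Invariance Properties}

The theorems are proved bijectively in \cite{CWYZ}, and the argument above
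also gives a bijection. Let $(\e,\s)$ be admissible. For $r\in[n]$, let
$\iota_r$ apply the involution of Lemma~\ref{lem-sym} to the filling of the
moon polyomino $R_r\cup\dots\cup R_n$ and leave the rows above it alone.
Let $\iota_{n+1}$ be the identity. Each $\iota_r$ is an involution on
$\F(\M,\e,\s)$.

\begin{prop}
For $S=\{r_1<\dots<r_k\}$, the bijection
\[
\Theta=(\iota_{r_1}\circ\iota_{r_1+1})\circ\dots\circ
(\iota_{r_k}\circ\iota_{r_k+1})
\]
satisfies
$(\alpha(S;M),\alpha(\bar S;M))=(\SE(\Theta(M)),\NE(\Theta(M)))$.
\end{prop}

\begin{proof}
The map $\iota_r$ exchanges $\sum_{i\ge r}\SE_i$ and $\sum_{i\ge r}\NE_i$.
It preserves $\SE_i$ and $\NE_i$ for each $i<r$, by Lemma~\ref{lem-top}
applied to $R_i\cup\dots\cup R_n$. Take $r=r_k$, $N=\iota_{r+1}(M)$ and
$P=\iota_r(N)$. Then
\[
\sum_{i\ge r}\SE_i(P)=\sum_{i\ge r}\NE_i(N)=\NE_r(M)+\sum_{i>r}\SE_i(M),
\]
and the same holds with $\SE$ and $\NE$ exchanged. Adding the unchanged
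contributions of the rows above $R_r$, we get
\[
(\alpha(S;M),\alpha(\bar S;M))=(\alpha(S';P),\alpha(\overline{S'};P)),
\qquad S'=S\setminus\{r\}.
\]
The proposition follows by induction on $k$.
\end{proof}

Bijections for $\beta$, $\gamma$ and $\delta$ are obtained by conjugating
with the two symmetries.

Finally, we recover the explicit form of the common distribution. Let $w$
range over the binary words of length $h$ with $k$ ones. Let $u(w)$ count
the pairs in which a $1$ precedes a $0$, and $v(w)$ those in which a $0$
precedes a $1$. Since $u(w)+v(w)=k(h-k)$, the classical formula for
inversions of words \cite[Proposition 1.7.1]{St} reads
$\sum_w p^{u(w)}q^{v(w)}=\gauss hk$. For $\e\in\{0,1\}^n$, the encoding in
the proof of Lemma~\ref{lem-sym} thus gives Kasraoui's formula
\[
D(p,q)=\prod_{j=1}^m\gauss{h_j}{s_j},
\]
with $h_j$ as in \eqref{eq-h}.

The columns $j_1,\dots,j_t$ that share a given set $K_j=K$ are consecutive
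under $\prec$. Their factors multiply to
\[
\frac{[h]!}{[s_{j_1}]!\cdots[s_{j_t}]!\,[h-s_{j_1}-\dots-s_{j_t}]!},
\qquad
h=\sum_{i\in K}\ve_i-\sum_{l:\,K_l\subsetneq K}s_l ,
\]
or to $0$ if $h<s_{j_1}+\dots+s_{j_t}$. This expression does not involve
the order of the rows or of the columns, and the case $\s\in\{0,1\}^m$
follows by transposition. Hence, as noted in \cite{CWYZ}, the distributions
in Theorems~\ref{thm-row} and~\ref{thm-col} do not change when rows and
columns are permuted together with their prescribed sums, provided that the
new shape is a moon polyomino.

\end{document}
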